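\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Smooth equivalence around Poisson submanifolds]{Smooth equivalence of Poisson structures around Poisson submanifolds of proper type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\u arcu\c t proved that the first jet of a Poisson structure along a Poisson submanifold $P$ determines the structure formally, provided that certain cohomology groups of the algebroid $A_P=T^*_PM$ vanish. Smooth versions are known when $P$ is compact. We remove compactness and find the exact hypothesis. If the source 1-connected groupoid of $A_P$ is proper, then the first jet determines the smooth germ if and only if M\u arcu\c t's condition holds along every symplectic leaf of $P$. If the source map is also locally trivial, then smooth rigidity, formal rigidity and M\u arcu\c t's condition for $P$ are equivalent. In particular, the normal form theorem holds around non-compact symplectic leaves.
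\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\pi)$ be a Poisson manifold. An embedded submanifold $P\subset M$ to which $\pi$ is tangent is a \textbf{Poisson submanifold}; we always assume that it has positive codimension. The first jet of $\pi$ along $P$ makes $A_P:=T^*_PM$ a Lie algebroid, which acts on the conormal bundle $TP^\circ$. We ask when this jet determines $\pi$ near $P$.

A diffeomorphism $\psi$ between neighborhoods of $P$ is \textbf{tangent to the identity} if it fixes $P$ pointwise and $d\psi=\id$ on $T_PM$. We call $\pi$ \textbf{smoothly rigid} along $P$ if, for every Poisson structure $\pi'$ near $P$ with the same first jet, there is such a $\psi$ with $\psi^*\pi'=\pi$ near $P$. We call it \textbf{formally rigid} if this equation can be solved to infinite order along $P$. The main theorem of \cite{Ma12} says that $\pi$ is formally rigid if
\begin{equation}\tag{$\mathrm H_P$}
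H^2(A_P;\Sym^k(TP^\circ))=0\quad\text{for all }k\geq 2 .
\end{equation}
This condition does not give smooth rigidity in general, as the origin of $\mathfrak{sl}_2(\R)^*$ shows \cite{We}. We study the case where $A_P$ is integrable by a \textbf{proper} Lie groupoid $\G\rightrightarrows P$, meaning that $(s,t):\G\to P\times P$ is a proper map. All groupoids are Hausdorff, with connected $s$-fibers. The symplectic leaves $S\subset P$ are then embedded, so each has its own condition $(\mathrm H_S)$.

\begin{theorem}\label{main}
Let $P$ be a Poisson submanifold of $(M,\pi)$, not necessarily compact. Assume that $A_P$ is integrable by a proper groupoid whose $s$-fibers are all simply connected or all compact. If $(\mathrm H_S)$ holds for every symplectic leaf $S\subset P$, then $\pi$ is smoothly rigid along $P$.

If $s$ is a locally trivial fibration, this hypothesis on the leaves is equivalent to $(\mathrm H_P)$.
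\end{theorem}

The source map is locally trivial when $P$ is a leaf, when the $s$-fibers are compact, and when $\G$ is an action groupoid. So in these cases the cohomological hypothesis of \cite{Ma12}, unchanged, gives a smooth equivalence. For simply connected fibers the hypothesis is also necessary.

\begin{theorem}\label{converse}
Assume that $A_P$ is integrable by a proper groupoid with simply connected $s$-fibers.
\begin{itemize}
\item[(a)] $\pi$ is smoothly rigid along $P$ if and only if $(\mathrm H_S)$ holds for every symplectic leaf $S\subset P$.
\item[(b)] If $s$ is locally trivial, then smooth rigidity, formal rigidity and $(\mathrm H_P)$ are equivalent.
\end{itemize}
\end{theorem}

The \textbf{Poisson homotopy cover} of a leaf $S$ is the 1-connected principal bundle integrating $A_S$; it is called smooth when $A_S$ is integrable.

\begin{corollary}\label{leaf}
Let $S$ be an embedded symplectic leaf whose Poisson homotopy cover $Q$ is smooth, with compact structure group $G$. Let $C\subset G$ be the kernel of the adjoint representation. Then
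\[\pi\text{ is smoothly rigid along }S\iff\pi\text{ is formally rigid along }S\iff H^2(Q;\R)^C=0.\]
In particular, if $H^2(Q;\R)=0$, then near $S$ the structure $\pi$ is Poisson diffeomorphic to its first order approximation.
\end{corollary}

The last assertion is the normal form theorem of \cite{CM} without compactness of the leaf. Under these hypotheses, \cite{Ma12} gives a formal equivalence. The next corollary was obtained formally in \cite{Ma12} for the sphere, and smoothly in \cite{Ma14} for compact submanifolds.

\begin{corollary}\label{lie}
Let $\g$ be a compact semisimple Lie algebra. The linear Poisson structure on $\g^*$ is smoothly rigid along every embedded submanifold invariant under the coadjoint action.
\end{corollary}

The two assumptions on the source map cannot be omitted.

\begin{proposition}\label{examples}
There are Poisson submanifolds $P$, with $A_P$ integrable by a proper groupoid, of each of the following kinds.
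\begin{itemize}
\item[(a)] The $s$-fibers are simply connected and $(\mathrm H_P)$ holds, but $\pi$ is not smoothly rigid.
\item[(b)] All $s$-fibers have $H^2=0$, so that $(\mathrm H_S)$ holds for all leaves, but $\pi$ is not even formally rigid.
\end{itemize}
\end{proposition}

\subsection*{Some related results}
Smooth rigidity was proved by Conn for zeros with compact semisimple isotropy \cite{Conn}, by Crainic and M\u arcu\c t for certain compact leaves \cite{CM}, and by M\u arcu\c t for certain compact submanifolds of integrable Poisson manifolds \cite{Ma14}. The most general result that we know is due to Fernandes and M\u arcu\c t \cite{FM}. It assumes that $A_P$ is integrable by a \emph{compact} groupoid whose fibers have $H^2=0$. By Lemma \ref{criterion}, this is a special case of Theorem \ref{main}. For leaves with compact semisimple isotropy, Vorobjev found an obstruction to linearization with values in Casimir functions \cite{Vo}. Our results do not address non-proper groupoids, and we do not prove a converse for compact fibers that are not simply connected.

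The use of cotangent paths to build a symplectic realization comes from \cite{CF11,CM}. There compactness and Reeb stability lead to an integration of a neighborhood. We build only the germ of a dual pair along $\G$, which is enough for averaging. The averaging is an infinitesimal form of the linearization of proper groupoids in \cite{CS,Me}; Euler-like derivations at a point appear in \cite{Li}. The passage from a linearization of the algebroid to one of the Poisson structure follows \cite{FM}. The step that gives the sharp hypothesis is Lemma \ref{holonomy}, whose proof is in the spirit of Thurston's stability theorem \cite{Th}. For simply connected fibers no Nash--Moser argument is needed. For compact fibers we use the theorem of \cite{Ma14} around single leaves.

\section{The first order data in the proper case}

We shrink $M$ so that $P$ is closed. Let $I$ be the ideal of $P$ and $\nu$ its normal bundle, so $\nu^*=TP^\circ$. Anchors are denoted by $\rho$, and our conventions are $X_f=\pi^\sharp df$ and $[df,dg]=d\{f,g\}$. Cohomology of manifolds has real coefficients. By \cite[\S3]{Ma12}, the Poisson complex satisfies
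\[I^k\mathfrak X^\bullet(M)/I^{k+1}\mathfrak X^\bullet(M)\cong\Omega^\bullet(A_P;\Sym^k\nu^*).\]
The image of an element of $I^k\mathfrak X^\bullet(M)$ is its \textbf{leading term}. We often use that a section of a sheaf over a closed subset of a manifold extends to a neighborhood \cite[II.3.3]{Go}.

Let $\G$ be a proper groupoid integrating $A_P$. It has a \textbf{cut-off function}: a smooth $\kappa\geq0$ on $P$, positive somewhere on each orbit, such that $t:s^{-1}(\operatorname{supp}\kappa)\to P$ is proper \cite{Cra}. Consequently the $t$-fibers carry left invariant densities of total mass one, with $t$-proper support.

Fix $x\in P$. Let $S$ be its leaf, $Q=s^{-1}(x)$, and $G$ the isotropy group. Thus $G$ is compact and $Q\to S$ is a principal $G$-bundle. The Lie algebra of $G$ is $\g=T_xS^\circ$. Put $C=\ker(\mathrm{Ad}:G\to GL(\g))$, and let $G^0$ be the identity component.

A compactly supported time-dependent function $f_\tau$ on $M$ generates a Hamiltonian diffeomorphism $\Phi$. Through the right invariant vector fields of $df_\tau|_P$, it also generates a bisection $b$ of $\G$, and $\Phi$ acts on $A_P$ as conjugation by $b$. Since $Q$ is connected, every element of $G$ is of the form $b(x)$. It follows that, as representations of $G$,
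\[\g^*=T_xM/T_xS\cong N\oplus\nu_x,\qquad N:=T_xP/T_xS.\]
We write $v=(n,z)$ accordingly, and fix invariant inner products.

\subsection*{The condition on a leaf}

\begin{lemma}\label{criterion}
Condition $(\mathrm H_S)$ holds if and only if $H^2(Q)^C=0$. If it fails, there is a nonzero $G$-equivariant polynomial map $\g^*\to H^2(Q)$.
\end{lemma}
\begin{proof}
We have $\Omega^\bullet(A_S;\Sym^k(TS^\circ))=(\Omega^\bullet(Q)\otimes\Sym^k\g)^G$. As $G$ is compact, the second cohomology is the space of equivariant polynomial maps $\g^*\to H^2(Q)$ that are homogeneous of degree $k$. Such maps take values in $H^2(Q)^C$.

Conversely, let $0\neq c\in H^2(Q)^C$. Identify $\g^*$ with $\g$ and choose a maximal abelian subalgebra $\mathfrak t$. The normalizer of $\mathfrak t$ in $G$ acts on $\mathfrak t$ through a finite group. Choose a regular $\xi\in\mathfrak t$ with trivial stabilizer in this finite group. An element of $G_\xi$ normalizes $\mathfrak t$, hence fixes it pointwise, hence acts on $\g$ by an inner automorphism. So $G_\xi\subset G^0C$.

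Since $G^0$ acts trivially on $H^2(Q)$, the rule $g\xi\mapsto gc$ defines a continuous equivariant map from $G\xi$ to a finite dimensional subspace of $H^2(Q)$. Approximate it by a polynomial and average over $G$. This gives a nonzero equivariant polynomial. A nonzero homogeneous component, multiplied by $|v|^2$, violates $(\mathrm H_S)$.
\end{proof}

\subsection*{From the leaves to the submanifold}
By the linearization theorem for proper groupoids \cite{Zu,CS}, there is a slice $B\subset P$ through $x$, identified with a ball in $N$, such that $\G|_B=G\ltimes B$. Put $R=s^{-1}(B)$. Then $t:R\to O:=t(R)$ is a principal $G$-bundle over an open saturated set. After trivializing $\nu|_B$ equivariantly, we have
\[A_P|_O=(\ker ds)|_R/G,\qquad \nu|_O=(R\times\nu_x)/G.\]
If $s$ is locally trivial, put $R'=R$. Otherwise let $R'$ be an invariant tubular neighborhood of $Q$ in $R$. In both cases $Q\hookrightarrow R'$ is a homotopy equivalence.

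\begin{lemma}\label{forms}
Suppose that $(\mathrm H_S)$ fails. There are a 2-cycle $\sigma$ in $Q$ and an equivariant polynomial map $F$ from $N\oplus\nu_x$ to the closed 2-forms on $R'$, homogeneous in $z$ of some degree $k\geq2$, such that the $G^0$-invariant polynomial
\[f_0(n,z):=\int_\sigma F(n,z)\]
is nonzero. If $Q$ is simply connected, we can take $\sigma$ to be a sphere through $1_x$, and all the forms $F(n,z)$ to be $G^0$-basic.
\end{lemma}
\begin{proof}
Take a nonzero component, homogeneous in $z$, of the polynomial from Lemma \ref{criterion}, and multiply it by $|z|^2$. Represent its coefficients by closed forms on $R'$, and average over $G$.

If $Q$ is simply connected, so are $R'$ and $R'/G^0$. The map $\pi_2(R')\to\pi_2(R'/G^0)$ is injective because $\pi_2(G^0)=0$. By the Hurewicz theorem, $H^2(R'/G^0)\to H^2(R')$ is onto and every 2-cycle is spherical. Averaging preserves $G^0$-basic forms.
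\end{proof}

\begin{proposition}\label{pointwise}
If $s$ is locally trivial, then $(\mathrm H_P)$ holds if and only if $(\mathrm H_S)$ holds for all leaves $S\subset P$.
\end{proposition}
\begin{proof}
Suppose that $(\mathrm H_S)$ fails. Let $\chi_0$ be an invariant compactly supported function on $B$, equal to $1$ near $0$. The restrictions of $\chi_0(n)F(n,\cdot)$ to the fibers $s^{-1}(n)$ define a cocycle over $O$. Saturations of compact sets are closed, so it extends by zero to a cocycle
\begin{equation}\label{cocycle}
c_F\in\Omega^2(A_P;\Sym^k\nu^*).
\end{equation}
A coboundary would induce exact forms on the $s$-fibers. But $c_F$ has the periods $f_0(n,\cdot)$ for small $n$, so it is not a coboundary.

Conversely, assume $(\mathrm H_S)$ for all leaves. A cocycle $c\in\Omega^2(A_P;\Sym^k\nu^*)$ pulls back to a smooth family of closed equivariant forms on the fibers $Q=s^{-1}(x)$, with values in $\Sym^k\nu_x^*$. The group $C$ acts trivially on $\nu_x^*\subset\g$, so these forms are exact by Lemma \ref{criterion}.

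The primitives can be chosen smoothly in $x$. Locally on $P$ this holds because smooth families lift through surjections of Fr\'echet spaces \cite[Ch.~43--44]{Tr}, and local choices are patched by a partition of unity on $P$. Finally, identify $s^*\Sym^k\nu^*$ with $t^*\Sym^k\nu^*$ by the action. Integration over the $t$-fibers against the normalized invariant densities is a chain map, left inverse to the pullback. It turns the family of primitives into a primitive of $c$.
\end{proof}

\section{The smooth equivalence theorem}

\subsection*{Euler-like derivations}
A vector field $Y$ vanishing on $P$ is \textbf{Euler-like} if $Yf-f\in I^2$ for all $f\in I$. Such a field is the Euler field $E$ of $\nu$ in some tubular neighborhood that induces the identity on $\nu$ \cite{BLM}. An \textbf{Euler-like derivation} of $\pi$ is a linear operator $D$ on 1-forms near $P$ such that
\[D[a,b]=[Da,b]+[a,Db],\qquad D(fa)=fDa+Y(f)a,\qquad (Da)|_P=0,\]
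where $Y$ is Euler-like.

\begin{lemma}\label{linear}
If $\pi$ has an Euler-like derivation, then $T^*M$ is isomorphic near $P$ to the action algebroid $A_P\ltimes\nu$, by an isomorphism which is the identity on $A_P$ and on the normal bundle of $P$. Moreover, every cocycle in $\Omega^1(A_P;\Sym^j\nu^*)$ is the leading term of a Poisson vector field.
\end{lemma}
\begin{proof}
Use a star-shaped tubular neighborhood in which $Y=E$. For a connection $\nabla$ we have $D=\nabla_E+\Theta$, where the endomorphism $\Theta$ vanishes on $P$. Along a ray $r\mapsto rv$, the equation $Da=0$ reads $\nabla_ra+r^{-1}\Theta(rv)a=0$, and this is regular at $r=0$. So each $a\in\Gamma(A_P)$ has a unique extension $\hat a$ with $D\hat a=0$.

By uniqueness, $[\hat a,\hat b]=\widehat{[a,b]}$. Applying $D$ to the Leibniz rule gives $[E,\rho\hat a]=\rho(D\hat a)=0$. Hence $\rho\hat a$ is a linear vector field, necessarily the one given by the action of $a$ on $\nu$. This is the required isomorphism. A cocycle in $\Omega^1(A_P;\Sym^j\nu^*)$ is a homogeneous 1-cocycle of $A_P\ltimes\nu\cong T^*M$, that is, a Poisson vector field.
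\end{proof}

\begin{proposition}\label{moser}
Let $\pi_0,\pi_1$ have the same first jet along $P$. If both have Euler-like derivations, then $\psi^*\pi_1=\pi_0$ near $P$ for some $\psi$ tangent to the identity.
\end{proposition}
\begin{proof}
Move both structures to $\nu$ by the tubular neighborhoods of Lemma \ref{linear}. Near the zero section we obtain bundle isomorphisms $\mu_0,\mu_1:A_P\ltimes\nu\to T^*\nu$ with $\pi_i^\sharp=\rho\mu_i^{-1}$. Both satisfy
\begin{equation}\label{IM}
\langle\mu a,\rho b\rangle=-\langle\mu b,\rho a\rangle,\qquad
\mu[a,b]=L_{\rho a}\mu b-i_{\rho b}\,d\mu a .
\end{equation}
These equations are linear in $\mu$. Any invertible solution defines a Poisson structure $\rho\mu^{-1}$ whose cotangent algebroid is identified with $A_P\ltimes\nu$ by $\mu$.

Along $P$, the difference $\delta=\mu_1-\mu_0$ takes values in $\nu^*$ and vanishes on $\nu^*$. So $\mu_\tau=\mu_0+\tau\delta$ is invertible near $P$ for $0\le\tau\le1$, and defines Poisson structures $\pi_\tau$. Differentiating $\pi_\tau(\mu_\tau a,\mu_\tau b)=\langle\mu_\tau b,\rho a\rangle$ gives
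\[\dot\pi_\tau(\mu_\tau a,\mu_\tau b)=\langle\delta a,\rho b\rangle.\]

Now let $a,b$ be sections pulled back from $P$, and let $m_r$ be scalar multiplication on $\nu$. Since $m_0^*(\delta a)=0$, we can define
\[\eta a=\int_0^1m_r^*(\delta a)\,\frac{dr}r,\qquad u(a)=\langle\eta a,E\rangle .\]
Then $L_E(\eta a)=\delta a$. As $\rho a$ and $\rho b$ commute with $E$, the map $\eta$ satisfies (\ref{IM}), and the algebroid differential of $u$ is
\begin{align*}
du(a,b)&=\rho a\langle\eta b,E\rangle-\rho b\langle\eta a,E\rangle-\langle L_{\rho a}\eta b,E\rangle+d(\eta a)(\rho b,E)\\
&=-E\langle\eta a,\rho b\rangle=-\langle\delta a,\rho b\rangle .
\end{align*}
Define vector fields $Z_\tau$ by $\langle\mu_\tau a,Z_\tau\rangle=u(a)$. The last identity says that $\dot\pi_\tau=L_{Z_\tau}\pi_\tau$. The fields $Z_\tau$ vanish on $P$, and $u(a)\in I^2$ for $a\in\Gamma(\nu^*)$. So the flow of $-Z_\tau$ exists near $P$ up to time one, and is the identity on $P$ and on its normal bundle. Back in $M$, we get $\psi$ with these two properties and with $\psi^*\pi_1=\pi_0$.

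It remains to correct $d\psi$. Pullback by $\psi$ is an automorphism $1+w$ of $A_P$, where $w(A_P)\subset\nu^*$ and $w(\nu^*)=0$. Applying it to $[a,b]$ with $b\in\Gamma(\nu^*)$ gives $[wa,b]=0$. Applying it to general brackets then gives
\[w[a,b]=[a,wb]-[b,wa].\]
By Lemma \ref{linear}, the cocycle $w$ is the leading term of a vector field $Z\in I\mathfrak X^1(M)$ preserving $\pi_0$. Since $(L_Za)|_P=w(a|_P)$ and $w^2=0$, the time-one flow $\phi$ of $Z$ acts on $A_P$ by $1+w$. So $\psi\circ\phi^{-1}$ is tangent to the identity.
\end{proof}

\subsection*{Averaging over a dual pair}
A \textbf{dual pair} will mean a symplectic manifold $\Sigma$ with submersions $s,t:\Sigma\to M$ whose fibers are symplectic orthogonals of each other, with $t$ Poisson and $s$ anti-Poisson. For $a\in\Omega^1(M)$, let $a^R$ and $a^L$ be the vector fields dual to $t^*a$ and $-s^*a$. They give isomorphisms $\ker ds\cong t^*T^*M$ and $\ker dt\cong s^*T^*M$, and satisfy
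\[dt(a^R)=\rho a=ds(a^L),\qquad [a^R,b^R]=[a,b]^R,\qquad[a^R,b^L]=0.\]
We say that $\Sigma$ \textbf{extends} $\G$ if $s^{-1}(P)=t^{-1}(P)=\G$ and $s,t$ restrict to the source and target of $\G$. No multiplication on $\Sigma$ is required.

\begin{proposition}\label{average}
If a dual pair extends a proper groupoid $\G\rightrightarrows P$, then $\pi$ has an Euler-like derivation.
\end{proposition}
\begin{proof}
Identify $M$ with $\nu$. Extend a cut-off function $\kappa$ to $M$, constant on the fibers of $\nu$. By Lemma \ref{proper}, after shrinking $\Sigma$ around $\G$, the map $t$ is proper from $\operatorname{supp}(s^*\kappa)$ to a neighborhood of $P$.

Let $\lambda$ be a positive density on the fibers of $T^*M$. Via $\ker dt\cong s^*T^*M$, the product $s^*(\kappa\lambda)$ is a density on the $t$-fibers. The flow of $a^R$ preserves it, because this flow preserves $s$ and all the fields $b^L$. So fiber integration intertwines $a^R$ with $\rho a$. In particular, the total mass is a Casimir function, and it is positive on $P$. Dividing by it, we obtain a $C^\infty(M)$-linear operator $\Av$ from functions on $\Sigma$ to functions near $P$, with
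\[\Av(1)=1,\qquad \Av(a^RH)=\rho a(\Av H).\]
Extend it to sections $V$ of $\ker ds$ by $\Av(\sum H_ie_i^R)=\sum\Av(H_i)e_i$, where $(e_i)$ is a local coframe on $M$. Then $\Av[a^R,V]=[a,\Av V]$.

Let $X$ be a horizontal lift of $E$ through $s$. It is Euler-like along $\G$, and $[X,a^R]$ is a section of $\ker ds$. Put
\[Da=\Av[X,a^R],\qquad Yf=\Av\big(X(t^*f)\big).\]
Then $D(fa)=fDa+Y(f)a$, and the Jacobi identity gives $D[a,b]=[Da,b]+[a,Db]$. Since $X$ vanishes on $\G$ and $a^R$ is tangent to $\G$, both $Y$ and $Da$ vanish on $P$. For $f\in I$, the function $X(t^*f)-t^*f$ vanishes to second order on $\G=t^{-1}(P)$. Hence its average $Yf-f$ lies in $I^2$.
\end{proof}

\subsection*{The holonomy of cotangent homotopy}
In this subsection $\G$ is proper, with simply connected $s$-fibers. We use the following facts from \cite{CaFe,CF03,CF04}; see also \cite{CF11,CM}. The cotangent paths of $(M,\pi)$ form a Banach manifold $\X$. Their homotopy classes are the leaves of a foliation $\F$ of codimension $2\dim M$.
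\begin{itemize}
\item[(F1)] Every transversal $T$ to $\F$ is a dual pair, with $s,t$ the end point maps and with the restriction of the canonical 2-form (suitably signed). Holonomy transformations preserve this structure. The 2-form vanishes on the submanifold of zero paths $0_y$, $y\in M$.
\item[(F2)] $\X_P:=s^{-1}(P)=t^{-1}(P)$ is the space of $A_P$-paths. It is identified with the space of paths in the $s$-fibers of $\G$ that start at a unit. The end point map $q:\X_P\to\G$ is a submersion whose fibers are the leaves of $\F$ in $\X_P$. On $T\cap\X_P$ it is a local diffeomorphism, sending $a^R$ to the right invariant vector field of $a|_P$.
\end{itemize}
For $g\in Q=s^{-1}(x)$, the leaf $q^{-1}(g)$ is the space of paths in $Q$ from $1_x$ to $g$. Its fundamental group is therefore $\pi_2(Q)=H_2(Q;\mathbb Z)$.

\begin{lemma}\label{holonomy}
If $H^2(Q)^C=0$, then the leaves $q^{-1}(g)$, $g\in Q$, have trivial holonomy in $\X$.
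\end{lemma}
\begin{proof}
\emph{Step 1: reduction to $g=1_x$.} Let $h$ represent the holonomy of $q^{-1}(g)$ along $\sigma\in H_2(Q;\mathbb Z)$. Its germ at a nearby point $g'\in Q$ is the holonomy of $q^{-1}(g')$ along $\sigma$. By (F1), $h$ commutes with the flows of the fields $a^R$, and by (F2), short flows of this kind move $g$ to $g'$. So the two germs are conjugate, and triviality is an open and closed condition on $g\in Q$.

Fix a transversal $T$ at $0_x$ that contains the nearby zero paths. Let $h(\sigma)$ be the holonomy germ at $0_x$. As it commutes with the flows of the $a^R$, it is determined by its values at the points $0_y$.

\emph{Step 2: the holonomy group is torsion free.} The germ $h(\sigma)$ is the identity on $T\cap\X_P$ and preserves $s$. So its differential at $0_x$ is unipotent. A germ of finite order is linearizable, so if $h(\sigma)$ has finite order it is the identity.

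\emph{Step 3: $h(\gamma\sigma)=h(\sigma)$ for all $\gamma\in C$.} Only the component of $\gamma$ in the compact group $C$ matters, so we may assume that $\gamma^m=1$ for some $m\geq1$. Choose a Hamiltonian diffeomorphism $\Phi$ whose bisection $b$ satisfies $b(x)=\gamma$.

Put $W=T_xS$. As $\gamma\in C$, the map $d\Phi_x$ is symplectic on $W$ and is the identity on $T_xM/W$. Such linear maps form the connected group $Sp(W)\ltimes\mathrm{Hom}(T_xM/W,W)$. Its Lie algebra consists of the linearizations of the fields $X_f$ with $d_xf=0$. Composing with flows of such fields does not change $b(x)$, so we may assume that
\[d\Phi_x=\id.\]

The diffeomorphism $\Phi$ acts on $(\X,\F)$, and induces a germ $\bar\Phi$ of $T$ at $0_x$. This germ sends $0_y$ to $0_{\Phi(y)}$ and $a^R$ to $(\Phi_*a)^R$, so its differential at $0_x$ is the identity. On $Q$, the map induced by $\Phi$ is $g\mapsto b(t(g))\,g\,\gamma^{-1}$, which is homotopic to the action $g\mapsto g\gamma^{-1}$ of $\gamma$. Therefore the germs $h_i:=h(\gamma^i\sigma)$ satisfy
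\begin{equation}\label{cyclic}
\bar\Phi\circ h_i=h_{i+1}\circ\bar\Phi,\qquad h_m=h_0 .
\end{equation}

Choose compactly supported functions $f_\xi$, linear in $\xi\in T_x^*M$, with $d_xf_\xi=\xi$. Let $\phi_\xi$ and $e_\xi$ be the diffeomorphism and the bisection generated by $f_\xi$, and put $\Psi_\xi=\phi_\xi\circ\Phi$. We claim that there is a smooth germ $y\mapsto\xi(y)$ with
\begin{equation}\label{fixed}
\xi(x)=0,\qquad\Psi_{\xi(y)}(y)=y .
\end{equation}

Indeed, $\Psi_\xi^m$ is generated by a time-dependent Hamiltonian that depends smoothly on $\xi$. Its differential along the trajectory of $y$ is a cotangent path from $y$ to $\Psi_\xi^m(y)$. For $(y,\xi)=(x,0)$, this path lies in $q^{-1}(\gamma^m)=q^{-1}(1_x)$, the leaf of $0_x$. Transporting along a path in that leaf gives a smooth germ $\ell(y,\xi)\in T$ with
\[\ell(x,0)=0_x,\qquad s\ell(y,\xi)=y,\qquad t\ell(y,\xi)=\Psi_\xi^m(y),\qquad q\ell(x,\xi)=(e_\xi b)^m(x).\]
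Now
\[(e_\xi b)^m=e_\xi\,(be_\xi b^{-1})\cdots(b^{m-1}e_\xi b^{1-m})\,b^m,\qquad b^m(x)=1_x .\]
So the derivative of $q\ell(x,\xi)$ at $\xi=0$ is $\xi\mapsto\sum_{i=0}^{m-1}\Phi_*^i\xi=m\xi$. Hence $\ell$ is a local diffeomorphism, and we can solve $\ell(y,\xi(y))=0_y$. Applying $t$ shows that $y$ is an $m$-periodic point of $\Psi_{\xi(y)}$. For $y$ near $x$, this map is $C^1$-close to the identity near $x$. So Lemma \ref{periodic} gives (\ref{fixed}).

Let $\theta_\xi$ be the time-one flow on $T$ of $(df_\xi)^R+(df_\xi)^L$, the Hamiltonian field of $t^*f_\xi-s^*f_\xi$. For small $\xi$ it commutes with all $h_i$ on a fixed neighborhood of $0_x$. Its Hamiltonian vanishes on the Lagrangian submanifold of zero paths, so $\theta_\xi(0_y)=0_{\phi_\xi(y)}$. By (\ref{cyclic}) and (\ref{fixed}),
\[(\theta_{\xi(y)}\circ\bar\Phi)\big(h_i(0_y)\big)=h_{i+1}(0_y).\]
Thus $h_0(0_y)$ is an $m$-periodic point of $\theta_{\xi(y)}\circ\bar\Phi$, which is $C^1$-close to the identity near $0_x$. By Lemma \ref{periodic} again, $h_1(0_y)=h_0(0_y)$ for all $y$ near $x$. So $h_1=h_0$.

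\emph{Step 4.} By Step 3, the holonomy group is a quotient of the group of coinvariants $H_2(Q;\mathbb Z)_C$. This is a torsion group, since
\[\mathrm{Hom}\big(H_2(Q;\mathbb Z)_C,\R\big)=H^2(Q)^C=0.\]
By Step 2, the holonomy group is trivial.
\end{proof}

\begin{proposition}\label{dualpair}
If $(\mathrm H_S)$ holds for all leaves $S\subset P$, then some dual pair extends $\G$.
\end{proposition}
\begin{proof}
Choose transversals $T_i$ such that $q$ identifies the sets $T_i\cap\X_P$ with the members $O_i$ of an open cover of $\G$. For $g\in O_i\cap O_j$, holonomy along the leaf $q^{-1}(g)$ gives a germ $(T_i,g)\to(T_j,g)$. By Lemmas \ref{criterion} and \ref{holonomy}, this germ does not depend on the path. So these germs satisfy the cocycle condition, and a representative of one of them represents all the nearby ones.

By Lemma \ref{glue}, the $T_i$ are compatibly identified, as germs along the $O_i$, with one manifold containing $\G$ as a closed submanifold. By (F1), their symplectic forms and their maps $s,t$ agree as germs at the points of $\G$. They therefore extend to a neighborhood of $\G$. A small enough neighborhood is the required dual pair.
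\end{proof}

\subsection*{Proof of Theorem \ref{main}}
The last assertion is Proposition \ref{pointwise}. The hypotheses depend only on the first jet. So, by Proposition \ref{moser}, it suffices to show that they imply the existence of an Euler-like derivation. For simply connected $s$-fibers, this follows from Propositions \ref{dualpair} and \ref{average}.

Assume that the $s$-fibers are compact, and fix a leaf $S$. The torus $C^0$ is central in $C$, of some finite index $m$. By the transfer, $c\mapsto c^m$ is a homomorphism $C\to C^0$. Its kernel $\Gamma$ is finite and normal in $G$. It meets every component of $C$, because $C^0$ is divisible. Hence $Q/\Gamma$ is a compact principal bundle integrating $A_S$, and
\[H^2(Q/\Gamma)=H^2(Q)^\Gamma=H^2(Q)^C=0.\]
By \cite[Theorem 1]{Ma14}, a Poisson structure is isomorphic to its local model around a leaf whose algebroid has such an integration. In our case the model is defined on $(Q/\Gamma)\times_{G/\Gamma}V$, for $V\subset\g^*$ a small invariant ball. It is integrated by a Hausdorff symplectic groupoid with $s$-fibers $Q/\Gamma$ \cite[\S1]{Ma14}.

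So $S$ has arbitrarily small neighborhoods $U_S$ with two properties. First, by Proposition \ref{average} applied to this symplectic groupoid, there is an Euler-like derivation $D_S$ near $P\cap U_S$. Second, an invariant bump function on $V$ gives a Casimir function $\chi_S\geq0$, positive on $S$, with compact support in $U_S$.

Let $\varphi\geq0$ be a proper function on $M$, and take $U_S\subset\{\varphi>\min_S\varphi-1\}$. Since $s$ is proper, the minimum of $\varphi$ over the leaf through a point is a continuous proper function on $P$. Cover the preimage of each interval $[j,j+1]$ by finitely many sets $\{\chi_S>0\}$, with $S$ in that preimage. This gives a locally finite family $\chi_{S_i}$ whose sum is positive on $P$. A Casimir function times a derivation of the bracket is again a derivation. Therefore
\[D=\Big(\sum_i\chi_{S_i}\Big)^{-1}\sum_i\chi_{S_i}D_{S_i}\]
defines an Euler-like derivation near $P$.\qed

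\section{Proofs of the converse and of the criteria}

\subsection*{Deforming the local model}
Let $\G$ be proper, with simply connected $s$-fibers. We use the local model of \cite{FM}. It is a Poisson structure $\pi_0$ near the zero section of $\nu$, with the same first jet as $\pi$ under a suitable tubular neighborhood. It is integrated by a symplectic groupoid which is an open subgroupoid of $\G\ltimes\nu$ containing $\G$. By Proposition \ref{average}, Lemma \ref{linear} applies to $\pi_0$.

Let $\beta$ be a 2-form near $P$ that vanishes to second order on $P$ and is closed on every leaf of $\pi_0$. Adding $\beta$ to the symplectic forms of the leaves gives a Poisson structure $\pi_0^\beta$ near $P$, with the same first jet. If $\beta$ has coefficients in $I^k$, with $k\geq2$, then
\begin{equation}\label{gauge}
\pi_0^\beta-\pi_0\equiv\pm\beta(\pi_0^\sharp\,\cdot\,,\pi_0^\sharp\,\cdot\,)\pmod{I^{k+1}}.
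\end{equation}

Suppose that $(\mathrm H_S)$ fails for some leaf, and take $F$, $\sigma$, $f_0$ as in the simply connected case of Lemma \ref{forms}. For an invariant function $\chi(n,z)$, consider the 2-form on $R'\times\nu_x$ given by
\[\beta_{(g,z)}=\chi(s(g),z)\,F(s(g),z)_g .\]
It is $G$-basic, so it descends to $\nu|_{t(R')}$. It is closed on the leaves, since these are locally the images of the submanifolds $s^{-1}(n)\times\{z\}$.

\subsection*{The proofs}
\begin{proof}[Proof of Theorem \ref{converse} (a)]
Sufficiency is Theorem \ref{main}. Suppose that $(\mathrm H_S)$ fails. Let $\chi_1$ be a compactly supported function on $\R$, equal to $1$ near $0$, and take
\[\chi(n,z)=\chi_1(|n|^2/|z|^2)\,e^{-1/|z|^2},\qquad\chi(n,0)=0.\]
This function is smooth and flat along $z=0$. The form $\beta$ vanishes near every point of $t(R')\setminus S$. As $S$ is closed, $\beta$ extends by zero to a germ along $P$. We show that $\pi_0^\beta$ is not integrable on any neighborhood of $P$. Since $\pi_0$ is integrable on every open set, the two germs are then not isomorphic, and so one of them is not isomorphic to $\pi$.

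We use two results of \cite{CF04}. At a point where the rank is locally constant, the transverse derivative of the symplectic area of a family of leafwise spheres belongs to the monodromy group. For an integrable Poisson manifold, nonzero elements of the monodromy groups do not accumulate at the zero section of the cotangent bundle.

Deform $\sigma$ to a smooth family of spheres $\sigma_n\subset R'\cap s^{-1}(n)$ through $1_n$, for small $n$. For $v=(n,z)$, the image of $\sigma_n\times\{z\}$ in $\nu$ is a sphere in the leaf through the point $v$ of the transversal $B\times\nu_x$. Its $\pi_0$-area is independent of $v$. Indeed, up to sign this area is the integral over $\sigma_n\times\{z\}$ of the symplectic form of the groupoid, which is closed. So its $\pi_0^\beta$-area is a constant plus
\[f(v)=\chi(v)f_0(v).\]
The function $f$ is $G^0$-invariant and flat at $0$, and it is not identically zero near $0$. Points of locally constant rank are dense. Hence there are such points $v_i\to0$ with $df(v_i)\neq0$. The conormal covectors at $v_i$ that restrict to $df(v_i)$ on the transversal are nonzero monodromy elements, and they converge to $0\in T^*_xM$. This excludes integrability.
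\end{proof}

\begin{proof}[Proof of Theorem \ref{converse} (b)]
By Theorem \ref{main}, $(\mathrm H_P)$ implies smooth rigidity, which implies formal rigidity. Suppose that $(\mathrm H_P)$ fails. By Proposition \ref{pointwise}, so does some $(\mathrm H_S)$. Now $R'=R$. Take $\chi=\chi_0(n)$ as in the proof of that proposition, and extend $\beta$ by zero. By (\ref{gauge}), the leading term of $\pi_0^\beta-\pi_0$ is $\pm c_F$, where $c_F$ is the nontrivial cocycle (\ref{cocycle}).

If $\pi$ were formally rigid, there would be a $\psi$ with $\psi^*\pi_0^\beta=\pi_0$ to infinite order, and with $\psi\equiv\id$ modulo $I^j$ for $j=2$. Suppose that we have such a $\psi$ for some $j$ with $2\le j\le k$. Write $\psi^*\equiv1+Z$ on functions modulo $I^{j+1}$, with $Z\in I^j\mathfrak X^1(M)$. Then
\begin{equation}\label{lead}
\pi_0^\beta-\pi_0+L_Z\pi_0\equiv0\pmod{I^{j+1}}.
\end{equation}
If $j<k$, the leading term of $Z$ is a cocycle. By Lemma \ref{linear}, it is the leading term of a Poisson vector field of $\pi_0$. Composing $\psi$ with the time $-1$ flow of this field increases $j$. We thus reach $j=k$, and then (\ref{lead}) says that $c_F$ is a coboundary. This is a contradiction.
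\end{proof}

\begin{proof}[Proof of Corollary \ref{leaf}]
The gauge groupoid $Q\times_GQ$ is proper, and its source map is locally trivial with fiber $Q$. Apply Theorem \ref{converse} and Lemma \ref{criterion}. The first order approximation has the same first jet as $\pi$, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lie}]
Let $K$ be the compact 1-connected group with Lie algebra $\g$. The proper groupoid $K\ltimes P$ integrates $A_P$, and its $s$-fibers $K$ satisfy $H^2(K)=0$. Apply Lemma \ref{criterion} and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Let $J=(-1,1)$ and let $L\subset\R^4$ be a linear subspace. Put
\[\Lambda=(\R^4\times J)\setminus(L\times\{0\}),\qquad M=\Lambda\times S^2\times S^2\times J.\]
Let $u$ and $z$ be the coordinates on the first and second copy of $J$. Give the level sets of $(u,z)$ the symplectic forms
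\[\omega_{\R^4}+(1+u)\omega_1+(1+z)\omega_2,\]
where $\omega_1,\omega_2$ are the curvature forms of the Hopf bundles over the two spheres. Let $P=\{z=0\}$.

The representation $\nu$ is trivial. The algebroid $A_P$ is the quotient by $T^2$ of the tangent bundle to the fibers of $u:\Lambda\times S^3\times S^3\to J$. It is integrated by the corresponding quotient of the fiberwise pair groupoid, which is proper and has isotropy $T^2$. The $s$-fibers are $\R^4\times S^3\times S^3$ for $u\neq0$, and $(\R^4\setminus L)\times S^3\times S^3$ for $u=0$.

(a) Let $\dim L=1$. All fibers are simply connected, and for $u=0$ we have $H^2(Q)^C=\R$. By Theorem \ref{converse}, $\pi$ is not smoothly rigid.

By averaging, $H^2(A_P)$ injects into the second fiberwise de Rham cohomology of $\Lambda\times S^3\times S^3\to J$. Cover $\Lambda$ by $(\R^4\setminus L)\times J$ and $\R^4\times(J\setminus0)$. The Mayer--Vietoris sequence identifies this cohomology with the kernel of the restriction map $C^\infty(J)\to C^\infty(J\setminus0)$, which is zero. So $(\mathrm H_P)$ holds.

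(b) Let $L=\{x_1=x_2=0\}$. All fibers have $H^2=0$. Put
\[\alpha=(x_1^2+x_2^2+u^2)^{-2}\,dx_1\wedge dx_2,\qquad\beta=z^2\alpha.\]
The form $\beta$ is closed on the leaves. If $\pi^\beta$ were formally equivalent to $\pi$, then (\ref{lead}) with $j=k=2$ would make $\rho^*\alpha$ exact in $\Omega^\bullet(A_P)$. Restricting to the directions of $\R^4$, we would get a smooth fiberwise primitive of $\alpha$ on $\Lambda$. By Stokes' theorem, the integral of $\alpha$ over the unit disc of the $(x_1,x_2)$-plane would stay bounded as $u\to0$. But it is a nonzero constant times $u^{-2}-(1+u^2)^{-1}$.
\end{proof}

\appendix
\section{Periodic points and germs along closed submanifolds}

\begin{lemma}\label{periodic}
Let $U\subset\R^d$ be open and convex, and let $\Theta:U\to\R^d$ be a $C^1$ map with $\|d\Theta-\id\|\le\varepsilon<1/m$. Every $m$-periodic orbit of $\Theta$ in $U$ is a fixed point.
\end{lemma}
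\begin{proof}
Let $y_i$, $i\in\mathbb Z/m$, be the orbit. Put $w_i=y_{i+1}-y_i$, and choose $j$ with $|w_j|$ maximal. The mean value inequality gives $|w_{i+1}-w_i|\le\varepsilon|w_j|$. So $|w_i-w_j|\le m\varepsilon|w_j|$ for all $i$. As $\sum w_i=0$, we get $m|w_j|\le m^2\varepsilon|w_j|$, hence $w_j=0$.
\end{proof}

\begin{lemma}\label{proper}
Let $t:\Sigma\to M$ be a continuous map of manifolds, and let $K\subset\Sigma$ and $P\subset M$ be closed. Assume that $t$ is proper on $K\cap t^{-1}(P)$. Then there are open sets $U\supset P$ and $\Sigma'$, with $t^{-1}(P)\subset\Sigma'\subset t^{-1}(U)$, such that $t:K\cap\Sigma'\to U$ is proper.
\end{lemma}
\begin{proof}
Cover $M$ by compact sets $B_j$ that have a locally finite family of open neighborhoods $B_j'$. Choose a compact neighborhood of $K\cap t^{-1}(P\cap B_j)$ inside $t^{-1}(B_j')$. The union $N$ of these neighborhoods is closed, and $t|_N$ is proper. So $t(K\cap\partial N)$ is closed, and it is disjoint from $P$. Let $U$ be its complement, and put
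\[\Sigma'=t^{-1}(U)\cap\big(\operatorname{int}N\cup(\Sigma\setminus K)\big).\]
Then $K\cap\Sigma'=K\cap N\cap t^{-1}(U)$, which is proper over $U$.
\end{proof}

\begin{lemma}\label{glue}
Let $s:\G\to P$ be a submersion of Hausdorff manifolds, $\nu\to P$ a vector bundle, and $\{O_i\}$ an open cover of $\G$. Let $s_i:T_i\to\nu$ be submersions with $s_i^{-1}(P)=O_i$ that extend $s|_{O_i}$. Suppose given germs of diffeomorphisms $T_i\to T_j$ along $O_i\cap O_j$, which are the identity on $O_i\cap O_j$, intertwine $s_i$ with $s_j$, and satisfy the cocycle condition. Then there are germs of diffeomorphisms $T_i\to s^*\nu$ along $O_i$, equal to the identity on $O_i$, that are compatible with the given germs.
\end{lemma}
\begin{proof}
The sheaves of germs of smooth functions on $T_i$ at the points of $O_i$ glue to a sheaf $\mathcal O$ on $\G$. Since $\G$ is Hausdorff, compactly supported functions on $T_i$ extend by zero to sections of $\mathcal O$. So $\mathcal O$ has partitions of unity, and every smooth function on $\G$ lifts to a section of $\mathcal O$.

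Embed $\G$ in a Euclidean space, lift the coordinate functions, and compose with a tubular retraction onto $\G$. This gives compatible germs of retractions $r:T_i\to O_i$. Next embed $\nu$ in $P\times\R^d$. Let $\mathrm{pr}_y:\nu\to\nu_y$ be the projection to $\R^d$ followed by the orthogonal projection onto $\nu_y$. The maps
\[w\longmapsto\big(r(w),\,\mathrm{pr}_{s(r(w))}\,s_i(w)\big)\in s^*\nu\]
are compatible. They are the identity on $O_i$ and induce isomorphisms of normal bundles, so they are germs of diffeomorphisms.
\end{proof}

\end{document}
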